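# A short proof of the characterisation of higher Solovay models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Straffelini and Thei showed that a $\kappa$-Solovay model is the $L(V_{\kappa+1})$ of a generic extension by any nice weak $\Sigma$-system with the right parameters. We give a short, self-contained proof of a more general statement. The main point is that the models in question agree on existential statements about their common subsets of $\kappa$. Both halves of a back-and-forth argument can therefore be checked in a generic extension of the ground model, where they are trivial.

## 1. Introduction

A *model* is a transitive model of ZFC that includes $V$ and has the same ordinals. Unless stated otherwise, posets, names and dense sets belong to $V$, and *generic* means generic over $V$. Fix in $V$ a nondecreasing sequence $\Sigma=\langle\kappa_n:n<\omega\rangle$ of regular uncountable cardinals with supremum $\kappa$.

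### The theorem

We use only three of the $\Sigma$-Prikry axioms of Poveda, Rinot and Sinapova ([PRS]; see [ST, Definition 3.1]). Call a poset $\mathbb Q$ *Prikry* if, in $V$, it has a length function $\ell:\mathbb Q\to\omega$ such that:

- **(P1)** If $q\le p$ then $\ell(q)\ge\ell(p)$, and every $p$ has an extension of length $\ell(p)+1$.
- **(P2)** Every decreasing sequence of fewer than $\kappa_n$ conditions of length $n$ has a lower bound of length $n$.
- **(P3)** If $U\subseteq\mathbb Q$ is open and $m\ge\ell(p)$, there is $q\le p$ with $\ell(q)=\ell(p)$ such that $\{r\le q:\ell(r)=m\}$ is contained in $U$ or disjoint from $U$.

Every $\Sigma$-Prikry poset is Prikry.

Following [ST, Definition 5.1], $L(V_{\kappa+1})^M$ is *$\kappa$-Solovay over $V$* if for every $x\in\mathcal P(\kappa)^M$:

- $(\kappa^+)^M$ is inaccessible in $V[x]$;
- there are a $\Sigma$-Prikry poset $\mathbb Q$ with $|\mathbb Q|^M\le\kappa$ and a generic $g\subseteq\mathbb Q$ in $M$ such that $x\in V[g]$ and $\operatorname{cf}^{V[g]}(\kappa)=\omega$.

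A *$(\kappa,\lambda)$-nice weak $\Sigma$-system* [ST, §3] is a $\Sigma$-Prikry poset $\mathbb P_\infty$ together with a directed, commuting system of weak projections to $\Sigma$-Prikry posets $\mathbb P_d\in H(\lambda)$. Weak projections preserve order and pull dense open sets back to dense sets, so a generic $G\subseteq\mathbb P_\infty$ induces generics $G_d\subseteq\mathbb P_d$ in $V[G]$. Niceness requires, for every $G$, that each subset of $\kappa$ in $V[G]$ lies in some $V[G_d]$, and that $\operatorname{cf}(\kappa)=\omega$ and $\kappa^+=\lambda$ in $V[G]$.

**Theorem A** (Straffelini–Thei [ST, Theorem 6.1]). *Let $L(V_{\kappa+1})^M$ be $\kappa$-Solovay over $V$, and let $\mathbb P_\infty$ be a $(\kappa,(\kappa^+)^M)$-nice weak $\Sigma$-system in $V$. Then there is a poset $\mathbb W\in M$ such that every $\mathbb W$-extension of $M$ contains a $V$-generic $C\subseteq\mathbb P_\infty$ with $\mathcal P(\kappa)^{V[C]}=\mathcal P(\kappa)^M$. Hence $M$ and $V[C]$ have the same $L(V_{\kappa+1})$.*

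The last sentence relies on the usual convention $|V_\kappa|=\kappa$, which is tacit in [ST, Lemma 5.2] and explicit in [ST, §7] and [DPT]. We use it only for that sentence, and show in §5 that the sentence needs it.

### Previous work

Theorem A is the higher analogue of the Bagaria–Woodin characterisation of Solovay models [BW]. The only proof I know is that of [ST], which builds on work of Dimonte, Poveda and Thei [DPT]. It first turns the system into a commuting system of projections between complete Boolean algebras. It then uses a Trace Lemma, an Interpolation Lemma and a Capturing Lemma to analyse a "constellating poset" of partial generics.

The delicate part is to get every subset of $\kappa$ from $M$ into $V[C]$. For this, [ST] constructs a projection from a quotient of some $\mathbb P_e$ to a given small forcing, and lifts a given generic through it. (The lifting argument in [ST, Lemma 5.9] asks that generic to meet dense sets from an intermediate model, although in the application it is only known to be $V$-generic. This issue does not arise below.) Related absorption results for Prikry-type forcings appear in [BTW].

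### What is new

Fix $\lambda>\kappa$ inaccessible in $V$. A poset is *small* if it has size less than $\lambda$ in $V$. Call a model $N$ *good* if:

- **(G1)** $\operatorname{cf}(\kappa)=\omega$ and $\kappa^+=\lambda$ in $N$;
- **(G2)** every $x\in\mathcal P(\kappa)^N$ lies in $V[g]$ for some $g\in N$ that is generic for a small Prikry poset.

**Theorem B.** *Let $M$ be good, and let $\mathbb P\in V$ be any poset all of whose generic extensions are good. Then, for all large $\theta$, every $\operatorname{Col}(\omega,\theta)$-extension of $M$ contains a $V$-generic $C\subseteq\mathbb P$ with $\mathcal P(\kappa)^{V[C]}=\mathcal P(\kappa)^M$.*

In the situation of Theorem A, $\lambda=(\kappa^+)^M$ is inaccessible in $V$, and the definitions say that $M$ and all $\mathbb P_\infty$-extensions of $V$ are good. So Theorem B gives Theorem A with $\mathbb W=\operatorname{Col}(\omega,\theta)$; the last sentence is checked in §5. In Theorem B, $\mathbb P$ need not be Prikry or carry any system of projections.

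The new step is Lemma 4, applied in both directions. It removes the Boolean completions, the commuting projections, the Capturing Lemma and the constellating poset. Lemmas 1 and 2 condense the strong Prikry property of [PRS] and the trace and interpolation arguments of [DPT, ST]. Lemma 3 is a form of Solovay's construction in [So]; see also [KL]. All four lemmas are proved below from basic facts about forcing.

## 2. Countably many dense sets suffice

Let $\mathbb Q$ be Prikry. A condition $q$ *settles* an open set $U$ if either no extension of $q$ lies in $U$, or all sufficiently long extensions of $q$ lie in $U$. For a family $\mathcal U\in V$ of open sets, put
$$E(\mathcal U,n)=\{q\in\mathbb Q:\ell(q)\ge n\text{ and }q\text{ settles every }U\in\mathcal U\}.$$

**Lemma 1.** *If $|\mathcal U|^V<\kappa$, then $E(\mathcal U,n)$ is dense.*

*Proof.* Work in $V$. Given $p$, extend it so that $\ell(p)\ge n$ and $\kappa_{\ell(p)}>|\mathcal U|$. There are fewer than $\kappa_{\ell(p)}$ pairs $(U,m)$ with $U\in\mathcal U$ and $\ell(p)\le m<\omega$. Apply (P3) to each pair in turn, using (P2) at limit stages and at the end. This gives $q\le p$ such that each level $\{r\le q:\ell(r)=m\}$ is contained in or disjoint from each $U\in\mathcal U$.

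If some $r\le q$ lies in $U$, then by (P1) and openness $U$ meets every level $m\ge\ell(r)$, and so contains it. Thus $q$ settles $U$. ∎

We record an immediate consequence of the definition.

> $(*)$ If each $\mathcal U_n$ consists of dense open sets, then a filter meeting every $E(\mathcal U_n,n)$ meets every $U\in\bigcup_n\mathcal U_n$.

Indeed, the filter contains a condition that settles $U$, and it contains arbitrarily long extensions of that condition.

A *test* for a poset is a sequence $\langle E_n:n<\omega\rangle$ of dense sets such that every filter meeting all of them is generic. Each $E_n$ lies in $V$, but the sequence need not.

**Lemma 2.** *A good model $N$ contains a test for every small Prikry poset $\mathbb Q$.*

*Proof.* Work in $N$. Let $\mathcal D\in V$ be the family of dense open subsets of $\mathbb Q$. Since $|\mathcal D|^V<\lambda=\kappa^+$, there is a surjection $f:\kappa\to\mathcal D$. If $\prec$ is a well-ordering of $\mathcal D$ in $V$, then $f$ can be recovered from $\prec$ and $\{(\alpha,\beta):f(\alpha)\prec f(\beta)\}\subseteq\kappa\times\kappa$. So by (G2), $f=\dot f^g$ for some $g\in N$ generic for a Prikry poset $\mathbb R$. We may assume that $\dot f$ is forced to map $\kappa$ into $\mathcal D$.

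Let $U_\alpha\subseteq\mathbb R$ be the dense open set of conditions deciding $\dot f(\alpha)$. Let $\langle\gamma_n:n<\omega\rangle$ be increasing and cofinal in $\kappa$. By Lemma 1, choose $r_0\ge r_1\ge\cdots$ in $g$ with $r_n\in E(\{U_\alpha:\alpha<\gamma_n\},n)$. Put
$$\mathcal D_n=\{D\in\mathcal D: r_n\Vdash\dot f(\alpha)=\check D\text{ for some }\alpha<\gamma_n\}.$$
Each $\mathcal D_n$ lies in $V$ and has size less than $\kappa$ there.

By $(*)$, applied to the filter generated by the $r_n$, each $\dot f(\alpha)$ is decided by $r_n$ for all large $n$. Hence $\mathcal D=\bigcup_n\mathcal D_n$. By Lemma 1 and $(*)$, now applied to $\mathbb Q$, the sequence $\langle E(\mathcal D_n,n):n<\omega\rangle$ is a test. ∎

## 3. Good models agree on existential statements

Let $\mathbb Q$ be any poset. A *$\kappa$-name* is a subset of $\{\check\alpha:\alpha<\kappa\}\times\mathbb Q$ in $V$. The values of the $\kappa$-names under a generic $g$ are exactly the subsets of $\kappa$ in $V[g]$.

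Let $\vec\tau$ be a finite tuple of $\kappa$-names, and let $\vec x$ be an equally long tuple of subsets of $\kappa$ from some model. A condition $q$ *agrees with* $\vec\tau=\vec x$ if, whenever it decides a statement "$\alpha\in\tau_i$", it gives it the truth value of "$\alpha\in x_i$". Define
$$\begin{aligned}
A_0&=\{q\in\mathbb Q:q\text{ agrees with }\vec\tau=\vec x\},\\
A_{\xi+1}&=\{q\in A_\xi:\text{for every dense }D\in V,\ q\text{ has an extension in }D\cap A_\xi\},
\end{aligned}$$
and take intersections at limits. Let $S(\vec\tau,\vec x)$ be the eventual value of this decreasing sequence. Thus:

> $(**)$ For every dense $D\in V$, each member of $S(\vec\tau,\vec x)$ has an extension in $D\cap S(\vec\tau,\vec x)$.

The steps of the recursion are $\Delta_0$ in $\vec x$ and parameters from $V$. So all models containing $\vec x$ compute the same set $S(\vec\tau,\vec x)$.

**Lemma 3.**

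(a) *If $g$ is generic and $\vec\tau^{\,g}=\vec x$, then $g\subseteq S(\vec\tau,\vec x)$.*

(b) *If $q\in S(\vec\tau,\vec x)$, then any model containing $\vec x$ and a test for $\mathbb Q$ contains a generic $g\ni q$ with $\vec\tau^{\,g}=\vec x$.*

*Proof.* (a) Clearly $g\subseteq A_0$. For every dense $D\in V$, each member of $g$ has an extension in $D\cap g$. So $g\subseteq A_\xi$ for all $\xi$, by induction.

(b) Work in the given model, with test $\langle E_n:n<\omega\rangle$. By $(**)$, choose $q\ge q_0\ge q_1\ge\cdots$ with $q_n\in E_n\cap S(\vec\tau,\vec x)$. The filter $g$ generated by the $q_n$ is generic, so each statement "$\alpha\in\tau_i$" is decided by some $q_n$. As every $q_n$ agrees with $\vec\tau=\vec x$, we get $\vec\tau^{\,g}=\vec x$. ∎

Call a formula $\varphi(\vec x,y)$ with parameters from $V$ *absolute* if, for any subsets $\vec x,y$ of $\kappa$, it has the same truth value in all models containing them.

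**Lemma 4.** *Let $M$ and $N$ be good, let $\vec x\in M\cap N$ be a finite tuple of subsets of $\kappa$, and let $\varphi$ be absolute. Then*
$$M\models\exists y\subseteq\kappa\ \varphi(\vec x,y)\quad\Longleftrightarrow\quad N\models\exists y\subseteq\kappa\ \varphi(\vec x,y).$$

*Proof.* By symmetry it suffices to go from $N$ to $M$. Let $y\in N$ be a witness. Apply (G2) to a subset of $\kappa$ coding $\vec x$ and $y$. We get a generic $g$ for a small Prikry poset $\mathbb Q$, and $\kappa$-names with $\vec\tau^{\,g}=\vec x$ and $\sigma^g=y$. By absoluteness $V[g]\models\varphi(\vec x,y)$, so some $q\in g$ forces $\varphi(\vec\tau,\sigma)$.

By Lemma 3(a), $q\in S(\vec\tau,\vec x)$. By Lemmas 2 and 3(b), $M$ contains a generic $h\subseteq\mathbb Q$ with $q\in h$ and $\vec\tau^{\,h}=\vec x$. Then $\varphi(\vec x,\sigma^h)$ holds in $V[h]$, and hence in $M$. ∎

## 4. Proof of Theorem B

Let $T\in V$ be the set of $\kappa$-names for $\mathbb P$. Work in a $\operatorname{Col}(\omega,\theta)$-extension of $M$, with $\theta$ so large that there are enumerations
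$$T=\{\sigma_n:n<\omega\},\qquad \mathcal P(\kappa)^M=\{y_n:n<\omega\},$$
and an enumeration $\langle D_n:n<\omega\rangle$ of the dense subsets of $\mathbb P$ that lie in $V$. The last of these is a test for $\mathbb P$.

A *promise* is a triple $(p,\vec\tau,\vec x)$ with $\vec x\in M$ and $p\in S(\vec\tau,\vec x)$, where $S$ is computed for $\mathbb P$. Given a promise, let $\psi(\sigma,y)$ be the statement
$$p\in S(\vec\tau^{\,\frown}\sigma,\ \vec x^{\,\frown}y).$$

**Claim.** *For every promise, the following hold in $M$:*

1. *for every $\sigma\in T$ there is $y\subseteq\kappa$ with $\psi(\sigma,y)$;*
2. *for every $y\subseteq\kappa$ there is $\sigma\in T$ with $\psi(\sigma,y)$.*

*Proof.* By Lemma 3(b), there is a generic $G\ni p$ with $\vec\tau^{\,G}=\vec x$. By Lemma 3(a), $\psi(\sigma,\sigma^G)$ holds for every $\sigma\in T$. So (1) and (2) hold in $V[G]$.

Now $V[G]$ is good and contains $\vec x$, so Lemma 4 transfers both statements to $M$. For (1), apply it to $\psi(\sigma,y)$, for each fixed $\sigma$. For (2), apply it to $\forall\sigma\in T\ \neg\psi(\sigma,y)$. This formula is absolute because $S$ is absolute and $T$ is a fixed set in $V$. It has no witness $y$ in $V[G]$, hence none in $M$. ∎

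We build promises $(p_n,\vec\tau_n,\vec x_n)$ by recursion. Start with any $p_0$ and empty tuples, for which $S=\mathbb P$. At stage $n$, make three moves, each of which yields a promise:

- by (1), append a pair $(\sigma_n,y)$ to the tuples, for some $y\in\mathcal P(\kappa)^M$;
- by (2), append a pair $(\sigma,y_n)$, for some $\sigma\in T$;
- by $(**)$, extend $p_n$ to $p_{n+1}\in D_n$.

The $p_n$ generate a generic filter $C\subseteq\mathbb P$. If a pair $(\sigma,y)$ is ever appended, then all later $p_n$ agree with $\sigma=y$. Each statement "$\alpha\in\sigma$" is decided by one of them, so $\sigma^C=y$.

Every $\sigma\in T$ and every $y\in\mathcal P(\kappa)^M$ occurs in an appended pair. Therefore
$$\mathcal P(\kappa)^{V[C]}=\{\sigma^C:\sigma\in T\}=\mathcal P(\kappa)^M.\qquad∎$$

## 5. The last sentence of Theorem A

Let $\tau$ be a $\kappa$-name for a Prikry poset, and let $\gamma<\kappa$. By Lemma 1, densely many $q$ settle the open sets $\{r:r\Vdash\alpha\in\tau\}$ for all $\alpha<\gamma$. Below such a $q$ each of these sets is empty or dense, so $q$ decides $\tau\cap\gamma$. By (G2), a good model $N$ therefore has no new bounded subsets of $\kappa$.

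Assume $|V_\kappa|=\kappa$ in $V$. Then $|V_\alpha|<\kappa$ for all $\alpha<\kappa$, and induction on $\alpha$ gives $V_\kappa^N=V_\kappa$. A fixed bijection $\kappa\to V_\kappa$ in $V$ thus carries $\mathcal P(\kappa)^N$ onto $V_{\kappa+1}^N$. Applying this to $M$ and $V[C]$ gives $V_{\kappa+1}^M=V_{\kappa+1}^{V[C]}$. This completes the proof of Theorem A. ∎

**The convention is needed.** Suppose that the hypotheses of Theorem A hold but $|V_\kappa|>\kappa$ in $V$. Let $\delta=(\lambda^+)^V$, and let $M'$ be an extension of $M$ by $\operatorname{Col}(\lambda,\delta)^M$. No subsets of $\kappa$ are added, so the hypotheses also hold for $M'$.

Choose $\gamma<\kappa$ with $|V_\gamma|\ge\kappa$. In $M'$, some subset of $V_{\gamma+1}$ carries well-orderings of types $\lambda$ and $\delta$. Hence $\delta$ is not a cardinal in $L(V_{\kappa+1})^{M'}$. But the map $c$ in [ST, Definition 3.1] partitions $\mathbb P_\infty$ into at most $\lambda$ sets of pairwise compatible conditions. So $\delta$ is a cardinal in every $V[C]$, and the last sentence of Theorem A fails for $M'$.

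## 6. The application to absoluteness

The constellating poset is used again in [ST, Theorem 8.1], to show that two $\kappa$-Solovay models agree on statements about ordinals and common subsets of $\kappa$. Our proof gives this too, because the recursion in §4 can start from any promise.

Let $\mathbb P$ be as in Theorem B, let $M,N$ be good, and let $a\subseteq\kappa$ lie in both. Suppose that $L(\mathcal P(\kappa))^M\models\chi(a,\alpha)$, where $\alpha$ is an ordinal. Take $C$ for $M$, a $\kappa$-name $\tau$ with $\tau^C=a$, and $p\in C$ forcing $L(\mathcal P(\kappa))\models\chi(\tau,\alpha)$.

By Lemma 3(a), $(p,\tau,a)$ is a promise for $N$ as well. Starting from it, we obtain a generic $C'\ni p$ with $\tau^{C'}=a$ and $\mathcal P(\kappa)^{V[C']}=\mathcal P(\kappa)^N$. Hence $L(\mathcal P(\kappa))^N\models\chi(a,\alpha)$.
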